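\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.7cm,top=2.7cm,right=2.7cm,bottom=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A counting proof that the size-Ramsey number of paths is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size-Ramsey number $\hat{r}(P_n)$ is the least number of edges in a graph that contains a monochromatic path on $n$ vertices however its edges are coloured with two colours. Beck proved that it grows linearly, and Dudek and Pra\l{}at found an elementary proof that $\hat{r}(P_n)<137n$ for large $n$. We give a simpler proof, which shows that $\hat{r}(P_n)\le 84n$ for every $n$. It is a single union bound over pairs of rooted forests, and it comes down to the inequality $43^2<3^7$.
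\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ and $H$ be finite graphs. The notation $G\to H$ means that, whenever the edges of $G$ are coloured blue and red, one of the two colour classes contains a copy of $H$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} defined the \emph{size-Ramsey number} of $H$ by
$$
\hat{r}(H)=\min\{|E(G)| : G\to H\}.
$$

Our subject is the path $P_n$ on $n$ vertices. Erd\H{o}s~\cite{Erd} asked whether $\hat{r}(P_n)/n$ tends to infinity, and Beck~\cite{Beck} showed that it does not: $\hat{r}(P_n)<900n$ for large $n$. The constant was lowered to $720$ by Bollob\'as~\cite{Bol}, to $137$ by Dudek and Pra\l{}at~\cite{DP15}, to $91$ by Letzter~\cite{Let}, and to $74$ by Dudek and Pra\l{}at~\cite{DP17}.

The last three proofs share one plan. Depth-first search, brought to such problems by Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}, is stopped part of the way through to give two large sets with no blue edge between them (see also Pokrovskiy~\cite{Pok}). A second search deals with red, and a balancing argument then extracts large sets with no edge at all between them. Finally, such sets are excluded from a random graph, using Stirling's formula and numerically tuned parameters. Krivelevich~\cite{Kri} and Dudek and Pra\l{}at~\cite{DP18} gave other proofs, which pass to the most frequent colour and use local sparseness, but their constants are much larger than $137$.

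Here we count the graphs $G$ with $G\not\to P_n$ directly. Each of them is described by two rooted forests, one for each colour, together with further edges confined to a small set of pairs that the forests determine. There are too few such descriptions to account for all graphs. The proof needs no stopping rule, balancing argument, concentration inequality or asymptotic estimate.

\begin{theorem}\label{thm:main}
For every positive integer $n$ we have $\hat{r}(P_n)\le 84n$. In particular, $\hat{r}(P_n)<137n$.
\end{theorem}

The forests, supplied by Lemma~\ref{lem:forest}, are classical: they are the normal, or depth-first search, spanning forests~\cite{Tar}. Gessel and Wang~\cite{GW} used them to enumerate connected graphs, and Krivelevich, Lee and Sudakov~\cite{KLS} and Riordan~\cite{Rio} used them to find long paths and cycles in random subgraphs. The step that appears to be new is to bound a size-Ramsey number by summing over the forests of both colours.

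As in the work above, the host graph is random. We write $G(N,m)$ for a graph chosen uniformly among all graphs with vertex set $[N]=\{1,\dots,N\}$ and exactly $m$ edges. Graphs on $[N]$ are identified with their edge sets, so $|G|$ is the number of edges of $G$.

\section{Proof of Theorem~\ref{thm:main}}

A \emph{rooted forest} is a forest $F$ on $[N]$ with one vertex of each component marked as its root. The \emph{ancestors} of a vertex $v$ are the other vertices on the path from $v$ to its root. The nearest of them is the \emph{parent} of $v$, and their number is the \emph{depth} of $v$. Let $\overline{F}$ be the set of pairs consisting of a vertex and one of its ancestors. Thus $|\overline{F}|$ is the sum of the depths.

The first lemma is the standard fact mentioned above. We include its proof.

\begin{lemma}\label{lem:forest}
If a graph $H$ on $[N]$ contains no $P_n$, then there is a rooted forest $F$ such that $F\subseteq H\subseteq\overline{F}$ and $|\overline{F}|\le (n-1)N$.
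\end{lemma}

\begin{proof}
Choose a rooted forest $F\subseteq H$ for which the sum of the depths is largest. A vertex and its ancestors form a path in $H$, so every depth is less than $n$ and $|\overline{F}|\le(n-1)N$.

Suppose that $uv\in H\setminus\overline{F}$, where $v$ is at least as deep as $u$. Detach $u$ from its parent, if it has one, and make $v$ its parent. Since $u$ is not an ancestor of $v$, the result is again a rooted forest in $H$. The vertex $u$ and its descendants have become deeper and no other depth has changed, contrary to the choice of $F$.
\end{proof}

The second lemma is all that we need to know about random graphs.

\begin{lemma}\label{lem:random}
Let $1\le m\le L\le M=\binom{N}{2}$ be integers and let $G=G(N,m)$. If $A\subseteq S$ are fixed graphs on $[N]$ with $|S|\le L$, then
$$
\Prob(A\subseteq G\subseteq S)\le (L/M)^{m}\,(m/L)^{|A|}.
$$
\end{lemma}

\begin{proof}
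We may assume that $|A|\le m$ and, by enlarging $S$, that $|S|=L$. The event $G\subseteq S$ has probability $\prod_{i=0}^{m-1}\frac{L-i}{M-i}\le (L/M)^m$. Given this event, $G$ is a uniformly random $m$-subset of $S$, so it contains $A$ with probability $\prod_{i=0}^{|A|-1}\frac{m-i}{L-i}\le (m/L)^{|A|}$.
\end{proof}

It remains to sum over the forests.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le3$ a star with three edges suffices, so let $n\ge4$. Put
$$
N=12n,\qquad m=7N=84n,\qquad L=\frac13\binom{N}{2}=2n(12n-1),\qquad q=\frac{m}{L}=\frac{42}{N-1}<1,
$$
and let $G=G(N,m)$.

Suppose that some colouring of $G$ has no monochromatic $P_n$. Applying Lemma~\ref{lem:forest} to the two colour classes, we get edge-disjoint rooted forests $B$ and $R$ with $|\overline{B}\cup\overline{R}|\le 2(n-1)N\le L$ and
\begin{equation}\label{eq:between}
B\cup R\ \subseteq\ G\ \subseteq\ \overline{B}\cup\overline{R}.
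\end{equation}
For any fixed edge-disjoint rooted forests $B$ and $R$ with $|\overline{B}\cup\overline{R}|\le L$, Lemma~\ref{lem:random} shows that \eqref{eq:between} has probability at most $3^{-m}q^{|B|+|R|}$. By the union bound,
$$
\Prob(G\not\to P_n)\le 3^{-m}\Big(\sum_F q^{|F|}\Big)^2,
$$
where $F$ runs over all rooted forests on $[N]$. A rooted forest is determined by declaring each vertex to be a root or else naming its parent. The first option adds no edge, and each of the other $N-1$ options adds one. Hence
$$
\sum_F q^{|F|}\le\big(1+(N-1)q\big)^N=43^N,
$$
and so
$$
\Prob(G\not\to P_n)\le\left(\frac{43^2}{3^7}\right)^N=\left(\frac{1849}{2187}\right)^N<1.
$$
Therefore some graph $G$ with $84n$ edges satisfies $G\to P_n$.
\end{proof}

\section{Remarks}

The constants were chosen to keep the arithmetic short, and Theorem~\ref{thm:main} does not improve on the bound $74n$ of~\cite{DP17}, which uses random regular graphs and a numerical optimisation in several variables. From below, Bal and DeBiasio~\cite{BD} proved that $\hat{r}(P_n)\ge(3.75-o(1))n$. One evident loss in our argument is that $\overline{F}$ may contain almost $nN$ pairs, whereas by the Erd\H{o}s--Gallai theorem a graph on $[N]$ with no $P_n$ has fewer than $nN/2$ edges. Recovering part of this factor would lower the constant.

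The same proof works for $k\ge2$ colours, with one forest for each colour. Let $t$ be the least positive integer with $2^t>1+4kt$, so that $t=(1+o(1))\log_2k$ as $k\to\infty$. For $n>t$, take $N=4kn$, $m=ktN$ and $L=\frac12\binom N2$. Then $m\le L$, $k(n-1)N\le L$ and $(N-1)m/L=4kt$. The probability that $G(N,m)$ has a $k$-colouring with no monochromatic $P_n$ is therefore at most
$$
2^{-m}(1+4kt)^{kN}=\left(\frac{1+4kt}{2^t}\right)^{kN}<1.
$$
Thus $4tk^2n$ edges suffice. This recovers the bound $O((k^2\log k)n)$ of Krivelevich~\cite{Kri} (see also~\cite{DP18}), which Beke, Li and Sahasrabudhe~\cite{BLS} have shown to be of the right order for large $n$.

\end{document}
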